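\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pt}{\mathcal{P}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Sch}{\mathrm{Sch}}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of the convergence estimate for the entropic JKO scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

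\begin{document}

\begin{abstract}
Baradat and Cherf recently bounded the Wasserstein distance between the iterates of the JKO scheme and those of its entropic regularization, for $\lambda$-convex energies that grow at most linearly along the heat flow. We give a short, self-contained proof of their theorem, including the existence of the iterates. When $\lambda<0$, it yields smaller constants and allows larger time steps.

The proof works directly with transport plans and uses no Benamou--Brenier formula. Testing against a Gaussian plan shows that an entropic step nearly minimizes the classical JKO functional. Near-minimizers satisfy an approximate evolution variational inequality, and the sum of two such inequalities compares the schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical and entropic JKO schemes}

Let $\Pt(\R^d)$ be the set of probability measures on $\R^d$ with finite second moment, and let $\F:\Pt(\R^d)\to\R\cup\{+\infty\}$ be an energy. Fix a time step $\tau>0$ and a parameter $\alpha>0$. The two schemes studied here move from a measure $\mu$ to
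\begin{align}
J^0_\tau(\mu)&\in\argmin_{\rho\in\Pt(\R^d)}\Big\{\frac{W_2^2(\mu,\rho)}{2\tau}+\F(\rho)\Big\},\tag{JKO}\label{JKO}\\
J^\alpha_\tau(\mu)&\in\argmin_{\rho\in\Pt(\R^d)}\Big\{\frac{\Sch^{\alpha\tau}(\mu,\rho)}{\tau}+\F(\rho)\Big\}.\tag{Ent JKO}\label{EntJKO}
\end{align}
The Wasserstein distance $W_2$ and the Schr\"odinger cost $\Sch^{\alpha\tau}$ are recalled in Section~\ref{sec:prelim}. We write $J^0_{n,\tau}(\mu)$ and $J^\alpha_{n,\tau}(\mu)$ for the measures reached after $n$ steps, with an arbitrary choice of minimizer at each step.

Jordan, Kinderlehrer and Otto~\cite{JKO} introduced the first scheme to approximate Wasserstein gradient flows. Its error analysis for convex energies is due to Ambrosio, Gigli and Savar\'e~\cite{AGS}. Peyr\'e~\cite{Peyre} proposed the second scheme because Sinkhorn's algorithm applies to it. Carlier, Duval, Peyr\'e and Schmitzer~\cite{CDPS} proved that it has the same limit when $\alpha$ vanishes fast enough with $\tau$. Baradat, Hraivoronska and Santambrogio~\cite{BHS} then showed that a fixed $\alpha$ adds the diffusion $\frac\alpha2\Delta\rho$ to the limit equation.

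A quantitative comparison of the two schemes was obtained by Baradat and Cherf~\cite[Theorem~1.3]{BC}. They deduce from it that the entropic scheme approximates the gradient flow at the rate $\sqrt\alpha+1/\sqrt n$. The purpose of this note is to give a simpler proof of their comparison theorem.

\subsection{Main result}

We identify absolutely continuous measures with their densities. The entropy is $H(\rho)=\int\rho\ln\rho$, with $H(\rho)=+\infty$ if $\rho$ has no density. We denote by $\sigma_s$ the centered Gaussian density of covariance $sI_d$. A sequence converges \emph{weakly} if it converges narrowly and has bounded second moments. The assumptions are those of~\cite{BC}.

\begin{hypothesis}\label{hyp}
There are $\lambda,K\in\R$ such that:
\begin{enumerate}
\item $\F$ is lower semicontinuous along weakly convergent sequences;
\item $\F$ is $\lambda$-convex along every generalized geodesic (Definition~\ref{def:convex});
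\item $\F(\rho*\sigma_s)\le\F(\rho)+Ks/2$ for all $\rho\in\Pt(\R^d)$ and $s>0$.
\end{enumerate}
\end{hypothesis}

We also treat the weaker convexity assumption $(2')$ of~\cite{AGS}, in which only one generalized geodesic is required for given base and endpoints. It is stated in Definition~\ref{def:convex} as well. Set $\lambda_-=\max\{-\lambda,0\}$ and
\[
t_n=\frac{1-(1+\lambda\tau)^{-2n}}{2\lambda}\quad\text{if }\lambda\ne0,\qquad t_n=n\tau\quad\text{if }\lambda=0.
\]

\begin{theorem}[Convergence estimate]\label{thm:main}
Let $\alpha,\tau>0$ with $\lambda_-\tau<1$, and let $\mu_0\in\Pt(\R^d)$ have finite energy $\F(\mu_0)$ and finite entropy $H(\mu_0)$.
\begin{enumerate}
\item[(a)] Under Hypothesis~\ref{hyp}, the iterates of both schemes exist, and for every $n\ge0$,
\begin{multline}\label{eq:main}
W_2\big(J^0_{n,\tau}(\mu_0),J^\alpha_{n,\tau}(\mu_0)\big)\le(1-\lambda_-\tau)^{-n}\sqrt{2\tau\big(\F(\mu_0)-\F(J^0_{n,\tau}(\mu_0))\big)}\\
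+\sqrt{\alpha\,t_n\big(H(\mu_0)-H(J^\alpha_{n,\tau}(\mu_0))+Kn\tau\big)}.
\end{multline}
\item[(b)] If $(2)$ is weakened to $(2')$, the iterates still exist. Inequality~\eqref{eq:main} holds unchanged when $\lambda\le0$, and with $t_n$ replaced by $\frac{2+2\lambda\tau}{2+\lambda\tau}\,t_n$ when $\lambda>0$.
\end{enumerate}
\end{theorem}

Part (a) contains~\cite[Theorem~1.3]{BC}. For $\lambda\ge0$ the two statements coincide. For $\lambda<0$, the statement in~\cite{BC} requires $\lambda_-\tau\le1/2$, and its two terms carry the extra factors $(1+4\lambda_-\tau)^{3/2}$ and $1+3\lambda_-\tau$.

The proof in~\cite{BC} obtains the classical iterates from a Hilbertian lifting, and the entropic ones from an auxiliary JKO step for $\F+\frac\alpha2H$. It bounds the Schr\"odinger cost from above and from below through two dynamic formulations~\cite{GLR}. It then inserts a classical step issued from each entropic iterate, and estimates the two resulting distances separately.

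Here a single application of the direct method gives existence for both schemes. The upper bound comes from one explicit plan, and the lower bound from completing a square. The two sequences are then compared directly, with no intermediate measure. The only outside results we use are the textbook facts listed in Subsections~\ref{sub:W} and~\ref{sub:H}.

Several ideas are borrowed. Viewing the entropic step as a nearly optimal classical step, and using a Gaussian convolution as a competitor, both come from~\cite{BC}. The evolution variational inequality (EVI), and the device of adding two of them, come from~\cite[Chapter~4]{AGS}. JKO steps that are optimal up to an error in the objective are studied in~\cite{DNV}, following earlier work on inexact proximal methods in Hilbert spaces. The lower bound of Proposition~\ref{prop:lower} is known, and is derived in~\cite{BC} from the dynamic formulation. Our proof of it combines the integral maximum principle for the heat equation~\cite{Aronson,Grigoryan} with the Hopf--Lax form of Kantorovich duality used in~\cite{BGL}.

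\subsection{Comments on the hypothesis}

Assumption $(2)$ is the definition given in~\cite[Subsection~2.4]{BC}. It allows every base and every admissible three-plan. With a Dirac mass as base, it therefore gives $\lambda$-convexity along every coupling, a property known as total convexity~\cite{CSS}. This covers potential and interaction energies, but not internal energies~\cite{DFN}. Since internal energies are among the examples of~\cite{BC}, the assumption $(2')$ is presumably the intended one, and this is why we prove part (b). We use $(2)$ rather than $(2')$ only in Lemma~\ref{lem:N}, which is needed only when $\lambda>0$.

For $\lambda>0$, we do not know whether the factor $\frac{2+2\lambda\tau}{2+\lambda\tau}\in(1,2)$ in (b) can be removed under $(2')$. The argument of~\cite{BC} produces the same factor. Indeed, when the discrete Gr\"onwall lemma is applied in~\cite[Subsection~3.5]{BC}, the terms of index $k+1$ are given the weights of index $k$. This is harmless for $\lambda\le0$. For $\lambda>0$, restoring the weights multiplies the resulting bound by $1+\lambda\tau$, and its second term becomes exactly the one in (b). Lemma~\ref{lem:N} is what recovers the constant stated in~\cite{BC}, under the hypothesis stated there.

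\subsection{Structure of the article}

Section~\ref{sec:prelim} fixes the notation and proves the lower bound on the cost of a plan, the approximate EVI, and the existence of the iterates. Section~\ref{sec:proof} proves the estimate.

\section{Notations and preliminaries}\label{sec:prelim}

From now on we assume $(1)$, $(2')$ and $(3)$, and we set
\[
\eps=\alpha\tau,\qquad\kappa=1+\lambda\tau>0,\qquad\Phi_\mu(\rho)=W_2^2(\mu,\rho)+2\tau\F(\rho).
\]
Thus~\eqref{JKO} consists in minimizing $\Phi_\mu$.

\subsection{The Wasserstein distance}\label{sub:W}

Let $\Pi(\mu,\nu)$ be the set of plans with marginals $\mu,\nu\in\Pt(\R^d)$. We write
\[
C(\gamma)=\int|x-y|^2\diff\gamma(x,y),\qquad W_2^2(\mu,\nu)=\min_{\gamma\in\Pi(\mu,\nu)}C(\gamma).
\]
If $\mu$ has a density, the minimum is attained by the law of $(X,T(X))$, where $X$ has law $\mu$ and $T$ is the Brenier map from $\mu$ to $\nu$~\cite[Theorem~2.12]{Villani}.

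For a bounded Lipschitz function $\varphi$, put $\varphi_0=\varphi$ and $\varphi_t(y)=\inf_x\{\varphi(x)+|x-y|^2/(2t)\}$ for $t>0$. The function $(t,y)\mapsto\varphi_t(y)$ is bounded and Lipschitz on $[0,\infty)\times\R^d$, and by~\cite[Section~3.3]{Evans},
\begin{equation}\label{eq:HJ}
2\partial_t\varphi_t+|\nabla\varphi_t|^2=0\quad\text{almost everywhere.}
\end{equation}
Kantorovich duality~\cite[Theorem~1.3]{Villani} states that for every $s>0$,
\begin{equation}\label{eq:dual}
\frac{W_2^2(\mu,\nu)}{2s}=\sup_{\varphi\text{ bounded Lipschitz}}\Big\{\int\varphi_s\diff\nu-\int\varphi\diff\mu\Big\}.
\end{equation}
Lipschitz potentials suffice because the $c$-transform of a bounded function is bounded and Lipschitz for the quadratic cost.

\subsection{The entropy functional}\label{sub:H}

The following facts are standard; see~\cite[Chapter~8]{CT} and~\cite[Section~9.4]{AGS}. Gibbs' inequality states that
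\begin{equation}\label{eq:Gibbs}
H(\gamma)\ge\int\ln m\diff\gamma\qquad\text{whenever }m\ge0,\ \int m\le1\text{ and }\ln m\in L^1(\gamma).
\end{equation}
For the probability density $m(z)=e^{-|z|-c}$, this gives
\begin{equation}\label{eq:Hbelow}
H(\gamma)\ge-\int|z|\diff\gamma(z)-c.
\end{equation}
The difference between the two sides of~\eqref{eq:Hbelow} is a relative entropy, so it is narrowly lower semicontinuous. First moments converge along weakly convergent sequences, so $H$ is weakly lower semicontinuous. Finally, $H(\mu)+H(\nu)\le H(\gamma)$ for $\gamma\in\Pi(\mu,\nu)$. In particular, a plan of finite entropy has marginals of finite entropy.

For such a plan, the \emph{conditional entropy power} $N(\gamma)>0$ is defined by
\begin{equation}\label{eq:N}
H(\gamma)=H(\mu)-\frac d2\ln\big(2\pi eN(\gamma)\big).
\end{equation}
For $T\in L^2(\mu;\R^d)$, the Gaussian plan $\mu(x)\sigma_s(y-T(x))$ has conditional entropy power $s$. Using this density as $m$ in~\eqref{eq:Gibbs}, with $s=N(\gamma)$, gives the usual Gaussian bound
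\begin{equation}\label{eq:Gauss}
d\,N(\gamma)\le\int|y-T(x)|^2\diff\gamma(x,y).
\end{equation}

\subsection{The Schr\"odinger cost}

The Schr\"odinger cost is
\[
\Sch^\eps(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\Big\{\frac12C(\gamma)+\eps H(\gamma)+\frac{\eps d}2\ln(2\pi\eps)\Big\}.
\]
We bound it from below plan by plan.

\begin{proposition}\label{prop:lower}
If $\gamma\in\Pi(\mu,\nu)$ has finite entropy, then for every $s>0$,
\begin{equation}\label{eq:lower}
W_2^2(\mu,\nu)\le C(\gamma)+s\Big(H(\mu)-H(\nu)-d-d\ln\frac{N(\gamma)}s\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi$ be bounded and Lipschitz, and let $w_t=(\sqrt\mu\,e^{-\varphi})*\sigma_t$. This solution of $\partial_tw=\frac12\Delta w$ is continuous on $[0,\infty)$ with values in $L^2$, and of class $C^1$ on $(0,\infty)$ with values in $W^{2,2}$. Hence $g(t)=\int w_t^2e^{2\varphi_t}$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, with $g(0)=1$. By~\eqref{eq:HJ} and an integration by parts, for almost every $t$,
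\[
g'(t)=\int\big(w_t\Delta w_t-w_t^2|\nabla\varphi_t|^2\big)e^{2\varphi_t}=-\int|\nabla w_t+w_t\nabla\varphi_t|^2e^{2\varphi_t}\le0.
\]
By the Cauchy--Schwarz inequality, the function
\[
m(x,y)=\sqrt{\mu(x)\nu(y)}\;e^{\varphi_s(y)-\varphi(x)}\,\sigma_s(y-x)
\]
therefore satisfies $\int m=\int\sqrt\nu\,w_se^{\varphi_s}\le\sqrt{g(s)}\le1$. Now~\eqref{eq:Gibbs} gives
\[
H(\gamma)\ge\frac{H(\mu)+H(\nu)}2+\int\varphi_s\diff\nu-\int\varphi\diff\mu-\frac{C(\gamma)}{2s}-\frac d2\ln(2\pi s).
\]
Take the supremum over $\varphi$ using~\eqref{eq:dual}, multiply by $2s$, and substitute~\eqref{eq:N}.
\end{proof}

\subsection{Convexity along generalized geodesics}

\begin{definition}\label{def:convex}
Let $X,U_0,U_1$ be square integrable random vectors with laws $\mu,\rho_0,\rho_1$, and put $U_t=(1-t)U_0+tU_1$. If $(X,U_0)$ and $(X,U_1)$ are optimal couplings, the curve $t\mapsto\law U_t$ is a \emph{generalized geodesic} from $\rho_0$ to $\rho_1$ with base $\mu$. Consider the inequality
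\begin{equation}\label{eq:convex}
\F(\law U_t)\le(1-t)\F(\rho_0)+t\F(\rho_1)-\frac\lambda2t(1-t)\,\E|U_0-U_1|^2\qquad(0\le t\le1).
\end{equation}
Assumption $(2)$ requires~\eqref{eq:convex} for every generalized geodesic. Assumption $(2')$ requires it, for all $\mu,\rho_0,\rho_1$ of finite energy, for at least one generalized geodesic from $\rho_0$ to $\rho_1$ with base $\mu$.
\end{definition}

Generalized geodesics always exist, by gluing two optimal plans, so $(2)$ implies $(2')$. Given $X$ of law $\mu$, set
\[
\Psi(U)=\E|X-U|^2+2\tau\F(\law U).
\]
We have $\Psi(U)\ge\Phi_\mu(\law U)$, with equality if $(X,U)$ is an optimal coupling. Expanding the square shows that~\eqref{eq:convex} is equivalent to
\begin{equation}\label{eq:Psi}
\Psi(U_t)\le(1-t)\Psi(U_0)+t\Psi(U_1)-\kappa\,t(1-t)\,\E|U_0-U_1|^2.
\end{equation}

\begin{lemma}[Approximate EVI]\label{lem:EVI}
Let $\mu,\nu,\rho$ have finite energy, and suppose that $\Phi_\mu(\nu)\le\inf\Phi_\mu+\eta$. Then for every $t\in(0,1)$,
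\[
\Phi_\mu(\nu)+(1-t)\kappa\,W_2^2(\nu,\rho)\le\Phi_\mu(\rho)+\frac\eta t.
\]
\end{lemma}

\begin{proof}
Along the generalized geodesic from $\nu$ to $\rho$ with base $\mu$ given by $(2')$,
\[
\Phi_\mu(\nu)-\eta\le\Psi(U_t)\le(1-t)\Phi_\mu(\nu)+t\Phi_\mu(\rho)-\kappa\,t(1-t)W_2^2(\nu,\rho).
\]
Rearrange and divide by $t$.
\end{proof}

\subsection{Existence of minimizers for both schemes}

Let $\Gamma(\mu)$ be the set of plans in $\Pt(\R^d\times\R^d)$ with first marginal $\mu$. Writing $\gamma_2$ for the second marginal, define
\[
\mathcal E(\gamma)=C(\gamma)+2\tau\F(\gamma_2)+2\eps H(\gamma).
\]
Up to an additive constant, $\inf_{\Pi(\mu,\rho)}\mathcal E$ is $2\tau$ times the objective of~\eqref{EntJKO} at $\rho$. The same holds for~\eqref{JKO} if the entropy term is omitted; we call this the case $\eps=0$.

\begin{proposition}\label{prop:exist}
If $\mu$ has finite energy, then~\eqref{JKO} has a minimizer, and every minimizer has finite energy. If $\mu$ also has finite entropy, then~\eqref{EntJKO} has a minimizer. Every such minimizer has finite energy and entropy, and is the second marginal of a plan that minimizes $\mathcal E$ on $\Gamma(\mu)$.
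\end{proposition}

\begin{proof}
By Prokhorov's theorem, any sequence with bounded second moments has a weakly convergent subsequence. So by $(1)$, we have $\F\ge-c_0$ on the unit $W_2$-ball around $\mu$, for some constant $c_0$. Let $\rho$ have finite energy and $r=W_2(\mu,\rho)\ge1$. Apply $(2')$ with base $\mu$, endpoints $\mu,\rho$ and $t=1/r$. The law of $U_t$ lies in the unit ball, so
\[
-c_0\le\Big(1-\frac1r\Big)\F(\mu)+\frac1r\F(\rho)-\frac\lambda2(r-1).
\]
Hence $\F(\rho)\ge\frac\lambda2r^2-c_1(1+r)$, and after enlarging $c_1$ this holds for all $\rho$. Since $W_2^2(\mu,\gamma_2)\le C(\gamma)$, combining this with~\eqref{eq:Hbelow} gives
\[
\mathcal E(\gamma)\ge(1-\lambda_-\tau)\,C(\gamma)-c_2\big(1+\sqrt{C(\gamma)}\big)\qquad\text{for all }\gamma\in\Gamma(\mu).
\]
The sublevel sets of $\mathcal E$ in $\Gamma(\mu)$ thus have bounded second moments. Each term of $\mathcal E$ is weakly lower semicontinuous, so $\mathcal E$ attains its infimum on $\Gamma(\mu)$ and on each $\Pi(\mu,\rho)$.

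The infimum on $\Gamma(\mu)$ is finite. If $\eps=0$, test the diagonal plan. If $\eps>0$, test $\mu(x)\sigma_\eps(y-x)$ and use $(3)$. All the claims follow, because a plan of finite entropy has marginals of finite entropy.
\end{proof}

By induction, all the iterates in Theorem~\ref{thm:main} exist and have finite energy, and the entropic ones have finite entropy.

\section{Proof of the main result}\label{sec:proof}

\subsection{Outline of the proof}

We first show that an entropic step minimizes the classical functional up to an error proportional to $H(\mu)-H(J^\alpha_\tau(\mu))+K\tau$. We then compare one exact step with one inexact step, using Lemma~\ref{lem:EVI} twice. Finally we sum over the steps, and the errors telescope.

\subsection{The entropic step is a near-minimizer}

In this subsection, $\mu$ has finite energy and entropy, and $\nu=J^\alpha_\tau(\mu)$. Let $\gamma\in\Pi(\mu,\nu)$ minimize $\mathcal E$ on $\Gamma(\mu)$, and set
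\[
N=N(\gamma),\qquad D=H(\mu)-H(\nu)+K\tau.
\]

\begin{proposition}\label{prop:near}
We have $D\ge0$ and $\Phi_\mu(\nu)\le\inf\Phi_\mu+\min\{\eps,N\}\,D$.
\end{proposition}

\begin{proof}
Let $\rho$ have finite energy, let $T$ be the Brenier map from $\mu$ to $\rho$, and let $s>0$. The plan $\mu(x)\sigma_s(y-T(x))$ has cost $W_2^2(\mu,\rho)+ds$, second marginal $\rho*\sigma_s$, and conditional entropy power $s$. Its value of $\mathcal E$ is at least $\mathcal E(\gamma)$, so $(3)$ and~\eqref{eq:N} give
\[
C(\gamma)+2\tau\F(\nu)\le\Phi_\mu(\rho)+s(d+K\tau)+\eps d\ln\frac Ns.
\]
Adding~\eqref{eq:lower}, we get
\[
\Phi_\mu(\nu)\le\Phi_\mu(\rho)+sD+(\eps-s)\,d\ln\frac Ns.
\]
The last term vanishes for $s=\eps$ and for $s=N$. The choice $\rho=\nu$ shows that $D\ge0$, and the infimum over $\rho$ gives the second claim.
\end{proof}

The error $\eps D$ is enough for part (b) of Theorem~\ref{thm:main}, and for part (a) when $\lambda\le0$. The next lemma improves it in the remaining case.

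\begin{lemma}\label{lem:N}
Under assumption $(2)$, we have $N\le\eps/\kappa$.
\end{lemma}

\begin{proof}
Taking $X=0$ in Definition~\ref{def:convex} shows that~\eqref{eq:convex} holds for every pair $(U_0,U_1)$. Hence~\eqref{eq:Psi} holds for every triple $(X,U_0,U_1)$.

Let $(X,Y)$ have law $\gamma$, and let $Z=T(X)$, where $T$ is the Brenier map from $\mu$ to $J^0_\tau(\mu)$. Put $Y_t=(1-t)Y+tZ$ and $M=\E|Y-Z|^2$. We have $\Psi(Z)=\inf\Phi_\mu\le\Psi(Y_t)$. Inserting this in~\eqref{eq:Psi}, dividing by $1-t$ and letting $t\to1$ gives $\Psi(Y)-\Psi(Z)\ge\kappa M$. Using~\eqref{eq:Psi} once more,
\[
\Psi(Y_t)\le\Psi(Y)-\kappa\,t(2-t)M.
\]
For fixed $x$, the map $y\mapsto(1-t)y+tT(x)$ is a dilation of ratio $1-t$. So for $t<1$, the law of $(X,Y_t)$ has entropy $H(\gamma)-d\ln(1-t)$. The minimality of $\gamma$ now yields
\[
\kappa\,t(2-t)M\le-2\eps d\ln(1-t).
\]
Dividing by $t$ and letting $t\to0$, we obtain $\kappa M\le\eps d$. Since $dN\le M$ by~\eqref{eq:Gauss}, the lemma follows.
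\end{proof}

\subsection{Comparing an exact step with an inexact step}

\begin{proposition}\label{prop:step}
Let $\mu,\mu',\nu,\nu'$ have finite energy. Suppose that $\mu'$ minimizes $\Phi_\mu$ and that $\Phi_\nu(\nu')\le\inf\Phi_\nu+\eta$. Then
\[
\kappa^2W_2^2(\mu',\nu')\le\big(W_2(\mu,\nu)+\sqrt{\kappa\eta}\,\big)^2+2\kappa\tau\big(\F(\mu)-\F(\mu')\big).
\]
\end{proposition}

\begin{proof}
Write $u=W_2(\mu,\nu)$, $p=W_2(\mu,\nu')$ and $q=W_2(\nu,\nu')$. Apply Lemma~\ref{lem:EVI} to the step from $\mu$ to $\mu'$, tested at $\nu'$. Here the error is zero, so we may let $t\to0$. Dropping the term $W_2^2(\mu,\mu')$, we get
\[
2\tau\F(\mu')+\kappa W_2^2(\mu',\nu')\le p^2+2\tau\F(\nu').
\]
The same lemma for the step from $\nu$ to $\nu'$, tested at $\mu$, gives for $t\in(0,1)$
\[
q^2+2\tau\F(\nu')+(1-t)\kappa p^2\le u^2+2\tau\F(\mu)+\frac\eta t.
\]
The triangle inequality $q\ge|u-p|$ implies $u^2+p^2-q^2\le2up$. The sum of the two inequalities therefore gives
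\[
\kappa W_2^2(\mu',\nu')-2\tau\big(\F(\mu)-\F(\mu')\big)\le2up-(1-t)\kappa p^2+\frac\eta t\le\frac{u^2}{(1-t)\kappa}+\frac\eta t.
\]
The infimum of the right-hand side over $t\in(0,1)$ is $(u/\sqrt\kappa+\sqrt\eta)^2$. Multiply by $\kappa$ to conclude.
\end{proof}

\subsection{End of the proof}

The case $n=0$ is trivial, so let $n\ge1$. Write $\mu_k=J^0_{k,\tau}(\mu_0)$ and $\nu_k=J^\alpha_{k,\tau}(\mu_0)$, and set
\[
r_k=2\tau\big(\F(\mu_{k-1})-\F(\mu_k)\big),\qquad D_k=H(\nu_{k-1})-H(\nu_k)+K\tau.
\]
Testing~\eqref{JKO} with its starting point shows that $r_k\ge0$, and $D_k\ge0$ by Proposition~\ref{prop:near}. Let $\theta=\min\{1,1/\kappa\}$ in case (a), and $\theta=1$ in case (b). By Proposition~\ref{prop:near}, together with Lemma~\ref{lem:N} in case (a), the step from $\nu_{k-1}$ to $\nu_k$ has error at most $\theta\eps D_k$.

Proposition~\ref{prop:step} now shows that $v_k=\kappa^kW_2(\mu_k,\nu_k)$ satisfies
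\[
v_0=0,\qquad v_k^2\le(v_{k-1}+b_k)^2+a_k,\qquad\text{where }a_k=\kappa^{2k-1}r_k,\quad b_k^2=\kappa^{2k-1}\theta\eps D_k,\quad b_k\ge0.
\]
The triangle inequality in $\R^2$ gives $\sqrt{(\sqrt A+B)^2+a}\le\sqrt{A+a}+B$ for all $A,B,a\ge0$. By induction,
\[
v_n\le\Big(\sum_{k=1}^na_k\Big)^{1/2}+\sum_{k=1}^nb_k.
\]
Divide by $\kappa^n$, put $\omega_k=\kappa^{2(k-n)-1}$, and apply the Cauchy--Schwarz inequality to the last sum:
\[
W_2(\mu_n,\nu_n)\le\Big(\max_{1\le k\le n}\omega_k\,\sum_{k=1}^nr_k\Big)^{1/2}+\Big(\theta\alpha\tau\sum_{k=1}^n\omega_k\,\sum_{k=1}^nD_k\Big)^{1/2}.
\]
The sums of the $r_k$ and of the $D_k$ telescope to $2\tau(\F(\mu_0)-\F(\mu_n))$ and $H(\mu_0)-H(\nu_n)+Kn\tau$. The weights satisfy
\[
\max_{1\le k\le n}\omega_k\le(1-\lambda_-\tau)^{-2n},\qquad\theta\tau\sum_{k=1}^n\omega_k=\frac{2\theta\kappa}{1+\kappa}\,t_n.
\]
In case (a), we have $2\theta\kappa=2\min\{1,\kappa\}\le1+\kappa$, which gives~\eqref{eq:main}. In case (b), the factor in front of $t_n$ equals $\frac{2+2\lambda\tau}{2+\lambda\tau}$, and it is at most $1$ when $\lambda\le0$. This proves Theorem~\ref{thm:main}.\qed

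\end{document}
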